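# Off-Shell $\aleph_0$-Extended Supersymmetric Chern-Simons Theory for Arbitrary Gauge Groups and Representations

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct three-dimensional Chern-Simons supergravities whose gauge algebra closes off shell with finitely many auxiliary fields. The number $N$ of supersymmetries, the gauge group $G$ and the orthogonal representation of the gravitini are all arbitrary. The lagrangian is given in closed form. The transformations are constructed to all orders, as formal series of local terms in the curvatures and auxiliary fields. The same method closes rigid $N$-extended supersymmetry for non-Abelian $BF$ theory with a Chern-Simons term. In our model each gravitino has a partner of opposite kinetic sign. We prove that additional vector-spinors are unavoidable for $N\ge5$, and that their number is minimal for $N\ge7$.

Key Words: Chern-Simons, Extended Supersymmetry, Supergravity, Auxiliary Fields, Superspace

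## 1. Introduction

Chern-Simons (CS) theories in three dimensions (3D) have no local degrees of freedom, so the usual bounds on the number $N$ of supersymmetries do not apply to them [1][2][3]. Nishino and Rajpoot [4] gave such an $\aleph_0$-extended model for every simple gauge group $G$. Its gravitini are in the adjoint representation, so that $N=\dim G$, and its algebra closes on shell.

Off-shell actions with finitely many auxiliary fields have been known only for small $N$. They exist for Poincaré supergravity with $N\le4$ [5] and for conformal supergravity with $N\le6$ [6]. Non-Abelian CS actions exist for $N\le3$, and the standard multiplets fail at $N=4$ [7], where they give only an Abelian $BF$ action [8]. Harmonic superspace reaches $N=6$ with infinitely many auxiliary fields [9]. A superspace $BF$ action can be written for any $N$ by multiplying an unconstrained curvature by an integral form [10]. However, its non-Abelian gauge symmetry contains transformations proportional to the field equations, so it does not by itself supply component auxiliary fields.

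In this paper we remove both restrictions of [4]. We present an interacting model for $^\forall N$, $^\forall G$ and any orthogonal representation, and close its algebra off shell with finitely many auxiliary fields. To our knowledge, this is the first such action with an Einstein term for $N>4$. Its rigid version is the first for non-Abelian $BF$ theory with $N>3$.

By off-shell closure we mean closure on ordinary general coordinate transformations. This is stronger than closure on the gauged translations of [1], which differ from them by field equations.

## 2. Off-Shell $\aleph_0$-Extended Local Supersymmetries

Let $G$ be any Lie group, with Lie algebra $\mathfrak g$ and an invariant symmetric tensor $\kappa_{IJ}$. Let $(t_I)^{ij}$, $i,j=1,\dots,N$, be any real orthogonal representation. Trivial summands are allowed, so every $N$ occurs for every $G$.

The fields are $(e_\mu{}^m,\omega_\mu{}^{mn},\psi_\mu{}^i,\chi_\mu{}^i,A_\mu{}^I,C_{\mu I};X^r,Y_r)$, with $\psi$ and $\chi$ Majorana. In the spinor conventions of [4], the lagrangian is

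$$
\begin{aligned}
\mathcal L={}&-\tfrac14eR(\omega)+\tfrac12\epsilon^{\mu\nu\rho}\big[(\overline\psi_\mu{}^iD_\nu\psi_\rho{}^i)-(\overline\chi_\mu{}^iD_\nu\chi_\rho{}^i)\big]+\tfrac12\epsilon^{\mu\nu\rho}C_{\mu I}F_{\nu\rho}{}^I\\
&+\tfrac12\epsilon^{\mu\nu\rho}\kappa_{IJ}\big(F_{\mu\nu}{}^IA_\rho{}^J-\tfrac13f_{KL}{}^IA_\mu{}^JA_\nu{}^KA_\rho{}^L\big)+Y_rX^r .
\end{aligned}\tag{2.1}
$$

Here $F$ is the field strength of $A$, and $D_\mu=\partial_\mu+\frac14\omega_\mu{}^{mn}\gamma_{mn}+A_\mu{}^It_I$. The auxiliary fields $Y_r$ are tensors and tensor-spinors, and the $X^r$ are the dual densities. The index $r$ takes

$$(\dim G+2N+3)\,\big[(4N+2)\,2^{4N}-2\big]\tag{2.2}$$

values. The auxiliary field equations are simply $X^r=Y_r=0$.

Consider polynomials in the fields, their derivatives and $e^{-1}$. Let $\mathcal I$ be the ideal generated by $X^r$, $R_{\mu\nu}{}^{mn}$, $F_{\mu\nu}{}^I$, $D_{[\mu}(\psi+\chi)_{\nu]}$ and their derivatives. A *local series* is a formal sum whose $k$-th term lies in $\mathcal I^k$.

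**Theorem 1.** *For every $N$, $G$, $t_I$ and $\kappa_{IJ}$, the action (2.1) has local supersymmetries $\delta_Q(\epsilon^i,\eta^i)$ and a gauge symmetry $\delta_{\widetilde\Lambda}$, given on all fields by local series. They begin as*

$$
\begin{aligned}
\delta_Qe_\mu{}^m&=(\overline\epsilon\gamma^m\psi_\mu)-(\overline\eta\gamma^m\chi_\mu)+\cdots,\\
\delta_Q\psi_\mu&=D_\mu\epsilon+\cdots,\qquad \delta_Q\chi_\mu=D_\mu\eta+\cdots,\\
\delta_QC_{\mu I}&=(\overline\epsilon t_I\psi_\mu)-(\overline\eta t_I\chi_\mu)+\cdots,\qquad
\delta_{\widetilde\Lambda}C_{\mu I}=D_\mu\widetilde\Lambda_I+\cdots,
\end{aligned}\tag{2.3}
$$

*where the dots contain $Y$ or lie in $\mathcal I$. Together with the ordinary general coordinate, Lorentz and $G$ transformations, they close without any field equation. In particular,*

$$
\begin{gathered}
{}[\delta_{Q1},\delta_{Q2}]=\delta_{\rm gc}(\xi)+\delta_Q+\delta_L+\delta_\Lambda+\delta_{\widetilde\Lambda},\\
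\xi^m=(\overline\epsilon_2\gamma^m\epsilon_1)-(\overline\eta_2\gamma^m\eta_1)+\cdots,
\end{gathered}\tag{2.4}
$$

*with field-dependent parameters on the right.*

There are thus $N$ supersymmetries of the usual sign and $N$ of the opposite sign. The rigid theory needs no such doubling.

**Theorem 2.** *In flat space-time, the $CF$, CS and $YX$ terms of (2.1), with $r$ taking $[(2N+2)2^{2N}-2]\dim G$ values, have rigid $N$-extended Poincaré supersymmetry given by local series. It closes off shell on translations and gauge transformations.*

To compare with [4], take the group $G\times G$. Put $\psi$ in the adjoint representation of the first factor and $\kappa$ on the second. Apart from auxiliary fields, (2.1) is then the lagrangian of [4] plus the $\chi$-term and a $CF$-term for the second factor. All terms other than the CS term are strictly $G$-invariant, so $\kappa$ obeys the usual quantization condition [11].

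The proofs use the $BF$ structure of (2.1). Define the Lie superalgebras

$$\mathfrak h=(\mathfrak{so}(2,1)\oplus\mathfrak g)\ltimes(\mathbb R^2\otimes\mathbb R^N)_{\rm odd},\qquad \mathfrak d=\mathfrak h\ltimes\mathfrak h^*,\tag{2.5}$$

where the second factor is Abelian in both cases. The fields $a=(\omega,A,\psi+\chi)$ form an $\mathfrak h$-connection. Suitably normalized, the fields $b=(e,C,\psi-\chi)$ form an $\mathfrak h^*$-valued one-form. Up to a total derivative,

$$\mathcal L\,d^3x=\langle b,F(a)\rangle+{\rm CS}(a)+Y_rX^r\,d^3x,\qquad d\,{\rm CS}=\kappa(F,F).\tag{2.6}$$

The ideal $\mathcal I$ is generated by $X$, $F(a)$ and their derivatives. The terms displayed in (2.3) are gauge transformations of the $\mathfrak d$-connection $a+b$.

Finally, we split

$$\mathfrak d=\mathfrak r\oplus\mathfrak m\oplus\mathfrak z.\tag{2.7}$$

Here $\mathfrak r=\mathfrak{so}(2,1)\oplus\mathfrak g$ is an even subalgebra of $\mathfrak h$, and $\mathfrak z=\mathfrak g^*\subset\mathfrak h^*$ is an ideal. The complement $\mathfrak m$ is gauged by $(e,\psi,\chi)$. It has dimension $3|n$ with $n=4N$, and $\mathfrak r$ acts on it through $\mathfrak{sl}(3)\oplus\mathfrak{sl}(n)$.

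## 3. An Off-Shell Gauge Multiplet for Arbitrary $N$

In this section $\mathfrak h$ is any finite-dimensional Lie superalgebra with an invariant form $\kappa$, possibly degenerate. Superspace has coordinates $z^M=(x^\mu,\theta^\alpha)$, with an even number $n>0$ of $\theta$'s. Their product is $\theta^n$, and a vertical bar denotes the pull-back to $\theta=d\theta=0$. Grading signs are left implicit.

We fix a background supervielbein $E^A=(E^m,E^\alpha)$ and a connection $\Omega$ for $SL(3)\times SL(n)$. No torsion constraints are imposed. We use ${\rm Ber}\,E$ to identify densities with scalars.

The superfields are an $\mathfrak h$-connection $\mathbf a$, with exterior derivative $D$ and curvature $\mathbf F$, and an $\mathfrak h$-valued vector density $J^M$. Its divergence is defined by $\int\langle\Lambda,{\rm div}J\rangle=-\int\langle D_M\Lambda,J^M\rangle$. We write $\iota$ for contraction with $\theta^\alpha\partial_\alpha$.

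A *covariant expression* is a finite sum of iterated brackets of covariant derivatives of $\mathbf F$ and of other $\mathfrak h$-valued tensors. Its coefficients are built from background torsions, curvatures and their derivatives, with invariant index contractions. We also allow $\kappa$ applied to two such expressions.

**Proposition.** *There are series of covariant expressions $Z=Z_1+Z_2+\cdots$, $c=c_2+\cdots$ and $K=K_2+\cdots$, the subscript being the degree in $J$, with the following properties. In the gauge $\iota\mathbf a=0$, the constraints*

$$\Theta\equiv\mathbf F-Z=0,\qquad \Gamma\equiv{\rm div}J-c=0\tag{3.1}$$

*are solved uniquely by local series, with $J\in\mathcal I$, in terms of an arbitrary connection $a=\mathbf a|$ and $[(n+2)2^n-2]\dim\mathfrak h$ arbitrary fields $X^r$. On this solution $dK=\kappa(\mathbf F,\mathbf F)$.*

We must choose $Z$ and $c$ so that the Bianchi identity imposes no equation on $a$ or $X$.

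### 3.1. A covariant Poincaré lemma

We write $\approx$ for equality when $\mathbf F=0$ and all currents $J$ are conserved. Such identities are local, and may be read on Taylor series at a point.

**Division rule.** *If a covariant expression is $\approx0$, it is a sum of covariant terms each containing $\mathbf F$ or ${\rm div}J$, possibly differentiated.*

To see this, symmetrize all derivatives of $J$, at the cost of background tensors and $\mathbf F$. The symmetrized $k$-th derivatives of ${\rm div}J$ have linearly independent leading terms among the $(k+1)$-th derivatives of $J$. Complete them to a basis by an $SL(3)\times SL(n)$-invariant complement. For flat $\mathbf a$ and conserved $J$, the complementary variables take arbitrary values at a point. The terms containing only these variables therefore sum to zero.

The next lemma adapts Wald's argument [12] to superspace, using the Koszul description of the Berezinian [13]. The form $W$ is the ectoplasmic form [14] of the full superspace integral.

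**Lemma 1.** *There is a covariant three-form $W(f)$, linear in a scalar $f$, with $DW(f)\approx0$ and*

$$W(f)=E^0E^1E^2\,\nabla^nf+(\text{fewer derivatives of }f),\tag{3.2}$$

*where $\nabla^n$ is the antisymmetrized product of all spinor derivatives. Let $\alpha$ be a covariant $q$-form, linear in an unconstrained tensor $\phi$, with $D\alpha\approx0$. It may also depend on conserved currents. Then*

$$\alpha\approx D\beta\quad(q\ne3),\qquad \alpha\approx D\beta+W(f)\quad(q=3).\tag{3.3}$$

*Here $\beta$ and $f$ are covariant and linear in $\phi$. The form $\beta$ has fewer derivatives of $\phi$ than $\alpha$, and $f$ has none.*

*Proof.* In the terms of $\alpha$ with the most derivatives of $\phi$, replace those derivatives by graded-commuting variables $y_A$. This gives the symbol $\widehat\alpha$. On symbols $D$ acts as $s=E^Ay_A$, where $E^m,y_\alpha$ anticommute and $E^\alpha,y_m$ commute. With $\bar s=\sum_A\partial^2/\partial E^A\partial y_A$ we have

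$$s\bar s+\bar ss=\Delta\equiv(3-\#E^m)+\#y_m+\#E^\alpha+(n-\#y_\alpha),\tag{3.4}$$

where $\#$ counts factors. These operators commute with the structure group. The operator $\Delta$ commutes with $s$, is non-negative, and vanishes only on the monomial $E^0E^1E^2\prod_\alpha y_\alpha$.

For $q\neq3$, the relation $s\widehat\alpha\approx0$ gives $\widehat\alpha\approx s(\bar s\Delta^{-1}\widehat\alpha)$. Subtracting a covariant exact form thus lowers the number of derivatives of $\phi$. Repeating this proves the first case.

Next let $\alpha_0=E^0E^1E^2\nabla^nf$. Its symbol is annihilated by $s$, so the closed four-form $D\alpha_0$ has at most $n$ derivatives. Hence $D\alpha_0\approx D\beta_0$, where $\beta_0$ has at most $n-1$. We set $W=\alpha_0-\beta_0$.

For $q=3$ we repeat the reduction, removing the $\Delta=0$ part of the symbol by a term $W(f)$. ∎

**Lemma 2.** *Let $\alpha$ be a covariant $q$-form of degree $k\ge1$ in the conserved current $J$, with $q\ge3$ and $D\alpha\approx0$. Then (3.3) holds with covariant $\beta$ and $f$ of degree $k$.*

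*Proof.* Conserved currents form a linear space. We may therefore polarize $\alpha$ into a closed form multilinear in conserved currents $J_1,\dots,J_k$.

Now let $J_1$ be unconstrained. The division rule gives $D\alpha\approx\gamma({\rm div}J_1)$, with $\gamma$ a covariant linear differential operator. Since ${\rm div}J_1$ is arbitrary, $\gamma(f)$ is closed for every $f$. Its form degree is at least four, so $\gamma(f)\approx D\zeta(f)$ by Lemma 1. Then $\alpha-\zeta({\rm div}J_1)$ is closed for unconstrained $J_1$. Apply Lemma 1 again and set all $J_i=J$. ∎

### 3.2. The linear term

Only the leading term of (3.2) contributes to $W(\theta^nf_0)|$. The Berezinian is $\det(E_\mu{}^m)$ times the determinant of the odd-odd block of $E^{-1}$. Fixing the sign of $\nabla^n$ suitably, we obtain for any density $f_0(x)$ and any $\mathbf a$

$$W(\theta^nf_0)|=f_0\,d^3x.\tag{3.5}$$

For flat $\mathbf a$, covariantly constant $\Lambda$ and compactly supported $f$, it follows that

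$$\int\langle\Lambda,W(f)\rangle\big|=\int d^3x\,d^n\theta\,\langle\Lambda,f\rangle.\tag{3.6}$$

Indeed, the form on the left is closed, so it may be integrated over any slice $\theta=\theta_0$. Equation (3.5) on that slice proves (3.6) for $f=(\theta-\theta_0)^nf_0$. Every $f$ is a Berezin integral of such terms over $\theta_0$.

For flat $\mathbf a$ and unconstrained $J$, Lemma 1 gives $W({\rm div}J)=DZ_1+W(f)$, with $f$ algebraic in $J$. By (3.6), $\int\langle\Lambda,f\rangle=0$ for all $J$ and all covariantly constant $\Lambda$, so $f=0$. This defines $Z_1$, an analogue of a picture-lowering operator [15]:

$$DZ_1(J)=W({\rm div}J)\qquad(\mathbf F=0).\tag{3.7}$$

The form $Z_1$ has at most $n$ derivatives and can be taken free of $\mathbf F$. For $J^\mu=\theta^nj^\mu(x)$ and $J^\alpha=0$, its pull-back is therefore algebraic in $j$ and independent of $\mathbf a$. Comparing the $\partial j$ terms of (3.7) with (3.5) gives

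$$Z_1(\theta^nj)|=*j\equiv\iota_j\,d^3x.\tag{3.8}$$

### 3.3. Component fields

Impose $\iota\mathbf a=0$. Then $\iota D+D\iota=\mathcal N$, which counts $\theta$'s and $d\theta$'s. It is invertible on forms with zero pull-back. Every $\mathfrak h^*$-valued one-form decomposes uniquely as

$$\mathbf b=b+\mathbf y+D\Lambda,\qquad b=\mathbf b|,\quad\Lambda=\mathcal N^{-1}\iota\mathbf b,\quad \iota\mathbf y=\mathbf y|=0.\tag{3.9}$$

Let $Y_r$ be the $\theta$-components of $\mathbf y$. For each generator of $\mathfrak h$ there are $(n+3)2^n-3-(2^n-1)=(n+2)2^n-2$ of them.

The change of variables (3.9) and its inverse are differential operators. By transposition, $J$ is locally equivalent to the triple $\big(j^\mu,X^r,({\rm div}J)_<\big)$, where

$$j^\mu=\int d^n\theta\,J^\mu,\qquad Y_rX^r=\int d^n\theta\,\langle\mathbf y_M,J^M\rangle,\tag{3.10}$$

and the subscript $<$ omits the $\theta^n$ component. The triple $(j,0,0)$ is the current in (3.8).

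**Lemma 3.** *(a) For any choice of $Z_k$ and $c_k$ with $k\geq2$, the equations*

$$\iota\Theta=0,\qquad\Theta|=0,\qquad\Gamma_<=0\tag{3.11}$$

*have a unique solution in local series of $(a,X)$ with $J\in\mathcal I$. This remains true if the background depends locally on $\mathbf a$.*

*(b) Suppose that, identically in the superfields,*

$$\mathcal B\equiv D\Theta+W(\Gamma)=L(\Theta,\Gamma)+\mathcal R,\tag{3.12}$$

*where $L$ is a linear differential operator whose coefficients have positive degree in $J$, and $\mathcal R$ has degree at least $k+1$. Then $\Theta,\Gamma\in\mathcal I^{k+1}$ on this solution.*

*Proof.* (a) The equations read

$$({\rm div}J)_<=c_<,\qquad *j=F(a)-\big(Z|-*j\big),\qquad \mathbf a=a+\mathcal N^{-1}\iota Z.\tag{3.13}$$

By (3.8), the bracket has no term of first degree in $J$ that involves $j$. Start from $\mathbf a=a$ and $J=0$. If $\mathbf a$ and $J$ are known modulo $\mathcal I^m$, the three equations in turn determine them modulo $\mathcal I^{m+1}$. The background appears only multiplied by $J$, so its dependence on $\mathbf a$ does not affect the iteration.

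(b) Clearly $\Theta,\Gamma\in\mathcal I$. Suppose they lie in $\mathcal I^m$ with $m\le k$. Then $\mathcal B\in\mathcal I^{m+1}$. By (3.11), $\Gamma=\theta^n\Gamma_0$, and (3.5) gives $\mathcal B|=\Gamma_0\,d^3x$. Hence $\Gamma\in\mathcal I^{m+1}$, and so $D\Theta\in\mathcal I^{m+1}$. Finally $\Theta=\mathcal N^{-1}\iota D\Theta\in\mathcal I^{m+1}$. ∎

### 3.4. Proof of the Proposition

We arrange (3.12) by induction on $k$, using $Z_1,\dots,Z_k$ and $c_2,\dots,c_k$.

For $k=1$, the Bianchi identity gives $\mathcal B=W({\rm div}J)-DZ_1$. By (3.7) this equals $L(\mathbf F)$, with coefficients linear in $J$. Substituting $\mathbf F=\Theta+Z_1$ gives (3.12).

Assume (3.12) for some $k$, and let $\mathcal R_{k+1}$ be the part of $\mathcal R$ of degree $k+1$. We claim that

$$D\mathcal R_{k+1}\approx0.\tag{3.14}$$

Apply $D$ to (3.12). The left side becomes $[\mathbf F,\Theta]+DW(\Gamma)$, and every term of $DW$ contains $\mathbf F$. On the solution of Lemma 3, this expression and $DL(\Theta,\Gamma)$ both lie in $\mathcal I^{k+2}$. Hence so does $D\mathcal R_{k+1}$.

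Now take any flat connection, which in our gauge is an ordinary flat $a_0$. Take any conserved $J_0$, with components $X_0$. The two-form $Z_1(J_0)|$ is closed by (3.7), so locally it equals $Da_1$. Set $a=a_0+\tau a_1$ and $X=\tau X_0$. Then $\mathcal I$ is of order $\tau$, and (3.13) gives $J=\tau J_0+O(\tau^2)$. The vanishing of the $\tau^{k+1}$ coefficient of $D\mathcal R_{k+1}$ is (3.14).

Lemma 2 and the division rule now give covariant $Z_{k+1}$ and $c_{k+1}$ with

$$\mathcal R_{k+1}=DZ_{k+1}+W(c_{k+1})+L'(\mathbf F)+L''({\rm div}J).\tag{3.15}$$

The coefficients of $L'$ and $L''$ have degrees $k+1$ and $k$ in $J$. Adding $Z_{k+1}$ and $c_{k+1}$ to $Z$ and $c$ removes the first two terms of (3.15) from $\mathcal B$.

We rewrite the rest in terms of the new $\Theta$ and $\Gamma$. The remainder consists of $\mathcal R-\mathcal R_{k+1}$, $L(Z_{k+1},c_{k+1})$, $L'(Z)$ and $L''(c)$. All have degree at least $k+2$, which completes the induction. The full series satisfy (3.12) for every $k$, so Lemma 3 gives $\Theta=\Gamma=0$.

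It remains to construct $K$. Suppose that on solutions $\kappa(\mathbf F,\mathbf F)-d(K_2+\cdots+K_{k-1})$ equals a covariant series starting at degree $k$. This holds for $k=2$, since $\mathbf F=Z$. The series is closed on solutions, so the same $\tau$-expansion shows that its lowest term is closed in the sense of $\approx$. By Lemma 2 with $q=4$, that term is $dK_k$ plus terms containing $\mathbf F$ or ${\rm div}J$. The constraints (3.1) convert these into terms of higher degree. ∎

## 4. Invariant Action and Off-Shell Closure

### 4.1. The superspace action

We return to (2.7). Let $\mathbf A=\mathbf a+\mathbf b$ be a $\mathfrak d$-connection on superspace. We take its $\mathfrak m$-part as $E$ and its $\mathfrak r$-part as $\Omega$, and call its $\mathfrak z$-part $\mathbf C$. We impose (3.1) in this geometry and leave $\mathbf b$ unconstrained. The action is

$$I=\int d^3x\,d^n\theta\,\langle\mathbf b_M,J^M\rangle+\int\big({\rm CS}(\mathbf a)-K\big)\big|.\tag{4.1}$$

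The second term follows the Weil triviality method [16], also used in [6][7]. Its integrand is closed, so a superdiffeomorphism changes it by an exact form. Thus the constraints and the action are invariant under superdiffeomorphisms $v$ and $\mathfrak r$-gauge transformations $\lambda$.

There is one more symmetry. For a $\mathfrak z$-valued superfield $\widetilde\Lambda$, partial integration on one factor $J$ in each term of $c$ gives

$$\int\langle\widetilde\Lambda,c\rangle=\int\langle u_M(\widetilde\Lambda),J^M\rangle.$$

The one-form $u$ is covariant and has positive degree in $J$. Since $c$ is made of brackets, $u$ arises from $\widetilde\Lambda$ by derivatives and coadjoint actions, and so takes values in $\mathfrak z$. Because ${\rm div}J=c$, the transformation

$$\delta\mathbf C=D\widetilde\Lambda+u(\widetilde\Lambda)\tag{4.2}$$

leaves $I$ invariant. Neither the constraints nor $u$ contain $\mathbf C$. These transformations therefore preserve (3.1) and commute with each other. By covariance they form a closed algebra with $v$ and $\lambda$.

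### 4.2. Reduction to components

Let $Q_\alpha$ be a basis of the odd part of $\mathfrak m$. We use the normal gauge [17]

$$\iota\mathbf A=\theta^\alpha Q_\alpha.\tag{4.3}$$

With $U=\exp(\theta^\alpha Q_\alpha)$, this says that $\mathbf A=U^{-1}(d+\mathbf A')U$ with $\iota\mathbf A'=0$.

Factor $U=e^\ell U_0$, with $\ell\in\mathfrak h^*$ and $U_0\in\exp\mathfrak h$, and put $J'=U_0JU_0^{-1}$. At fixed $(E,\Omega)$ the constraints are $\mathfrak h$-covariant, so they also hold for $(\mathbf a',J')$. Section 3 solves them in terms of $(a,X)$, while $\mathbf b'=b+\mathbf y$. The independent fields are therefore $(a,b,X,Y)$, and (2.2) follows.

Ordinary coordinate transformations preserve (4.3). So do $x$-dependent $\mathfrak r$-transformations, when $\theta$ is rotated with them. We expand $\mathbf y$ in $dx^\mu$ and the $\mathfrak r$-covariant differentials of $\theta^\alpha$. Then $Y_r$ and $X^r$ transform as ordinary tensors and densities.

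The first integrand of (4.1) equals $\langle(\mathbf b'+D'\ell)_M,J'^M\rangle$. Since ${\rm div}J'$ and $K$ lie in $\mathcal I^2$, equations (3.10) and (3.13) give

$$I=\int\Big[\langle b,F(a)-\rho(X)\rangle+{\rm CS}(a)+Y_rX^r\,d^3x\Big]+O(\mathcal I^2).\tag{4.4}$$

Here $\rho(X)$ is $Z_1|$ evaluated at $\mathbf a'=a$ on the current $(0,X,0)$.

For flat $a$ this current is conserved, so $D\rho(X)=0$ by (3.7). The proof of Lemma 1 also applies with $n=0$ and $q=2$. It gives $\rho=D\upsilon(X)+O(\mathcal I^2)$, with $\upsilon$ covariant and linear in $X$. Taking $a-\upsilon(X)$ as the new connection removes $\rho$, and changes the CS term only at order $\mathcal I^2$.

By covariant partial integration, the whole remainder can now be written as

$$\langle w,F(a)\rangle+w_rX^r\,d^3x,\qquad w,w_r\in\mathcal I.$$

Taking $b+w$ and $Y_r+w_r$ as new fields gives exactly (2.6). Both redefinitions are covariant and preserve $\mathcal I$. They are invertible as local series, because each iteration adds a power of $\mathcal I$.

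### 4.3. Closure

Combine the parameters into $\Xi=\iota_v\mathbf A+\lambda+\widetilde\Lambda$. Since $E$ is invertible, $\Xi$ determines $v$, $\lambda$ and $\widetilde\Lambda$ algebraically. With $\mathcal F$ the curvature of $\mathbf A$,

$$\delta\mathbf A=d\Xi+[\mathbf A,\Xi]+\iota_v\mathcal F+u(\widetilde\Lambda).\tag{4.5}$$

This preserves (4.3) precisely when

$$\mathcal N\,\Xi=-[\theta^\alpha Q_\alpha,\Xi]-\iota\,\iota_v\mathcal F-\iota\,u(\widetilde\Lambda).\tag{4.6}$$

The right side vanishes at $\theta=0$. Its first two terms raise the degree in $\theta$, and the last raises the order in $\mathcal I$. Hence (4.6) has a unique local solution for each $\Xi|$.

The residual symmetries thus have one ordinary parameter for each generator of $\mathfrak d$. They are the coordinate, Lorentz and $G$ transformations found above, together with $\delta_Q$ and $\delta_{\widetilde\Lambda}$. They preserve $\mathcal I$, which is also generated by the components of $J$. By the uniqueness in Lemma 3, their action on $(a,b,X,Y)$ reproduces their action on the superfields.

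The commutator of two residual symmetries is a superspace symmetry with field-dependent parameters, and it preserves (4.3). By the uniqueness in (4.6), it is again a residual symmetry. No field equation has been used, so the algebra closes off shell.

Finally, the components of $\mathcal F$ at $\theta=0$ with a spinor index are linear in $Y$ modulo $\mathcal I$, and $u\in\mathcal I$. Up to such terms, the pull-back of (4.5) for a supersymmetry or a $\mathfrak z$-parameter is a $\mathfrak d$-gauge transformation. Likewise, the torsion $T_{\alpha\beta}{}^m|$, which gives $\xi^m$, reduces to the structure constants of $\mathfrak d$. This proves (2.3), (2.4) and Theorem 1. ∎

For Theorem 2, take $\mathfrak h=\mathfrak g$ and fix the background to be flat superspace with $n=2N$. The action (4.1) is invariant under the super-Poincaré isometries, superfield $G$-transformations and (4.2). Impose $\iota\mathbf a=\iota\mathbf b=0$ and repeat Section 4.2 with $U=1$. As in (4.6), each isometry has a unique compensating gauge parameter vanishing at $\theta=0$. The same uniqueness argument then gives closure. ∎

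## 5. Necessity of the Additional Fields

We now show that auxiliary fields alone cannot close the model of [4] when $\dim G\ge5$. The argument is a counting in the spirit of [18], with states weighted by the sign of the action.

**Theorem 3.** *Suppose that a quadratic lagrangian consists of the Einstein term, gravitino terms whose signs add up to $p$, vector CS and $BF$ terms of total signature $\sigma$, and a non-degenerate Lorentz-invariant algebraic term for finitely many auxiliary fields of normal statistics. If it has $N\geq3$ Poincaré supersymmetries that close off shell modulo gauge transformations, then*

$$4^{\lceil N/2\rceil-2}\ \text{divides}\ p,\qquad 4^{\lfloor N/2\rfloor-1}\ \text{divides}\ \sigma.\tag{5.1}$$

*Proof.* Consider plane waves of non-zero energy and zero spatial momentum, modulo gauge transformations. They form a finite-dimensional space, on which the action defines a non-degenerate Hermitian form. Let $n_s$ be its signature on states of spin $s$, and put $\Sigma(z)=\sum_sn_sz^{2s}$.

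Invariance of the action makes the $2N$ supercharges Hermitian, up to a common phase. Reversing the sign of the form on fermions if necessary, we can combine them into $N$ oscillators with $\{q_i,q_j^\dagger\}=\delta_{ij}$ and $\{q_i,q_j\}=0$. Each $q_i^\dagger$ raises the spin by $\frac12$. The space is then the product of a positive Fock space and the common kernel of the $q_i$. Hence $(1+z)^N$ divides $\Sigma$.

Put $x=z+z^{-1}$. Complex conjugation reverses the spin. It preserves the form on the graviton and the auxiliary bosons, among which we count $\omega-\omega(e)$. It reverses the form on auxiliary fermions. These two classes therefore contribute $P(x^2)$ and $(z-z^{-1})P'(x^2)$, with integer polynomials $P$ and $P'$.

A CS vector has the lagrangian $\epsilon^{ij}A_i\dot A_j$ and contributes $\pm(z^2-z^{-2})$. A gravitino contributes this times $z-z^{-1}$. Thus

$$\Sigma=\big[P(x^2)\pm p\,x(x^2-4)\big]+(z-z^{-1})\big[P'(x^2)\pm\sigma x\big].\tag{5.2}$$

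Both $\Sigma(z)$ and $\Sigma(1/z)$ vanish to order $N$ at $z=-1$, and $x+2=(1+z)^2/z$. The two brackets are therefore divisible by $(x+2)^{\lceil N/2\rceil}$ and $(x+2)^{\lfloor N/2\rfloor}$, respectively. In particular $P(4)=0$, so we may cancel a factor $x^2-4$ from the first.

Each condition now has the form $P''(x^2)+mx=(x+2)^kS(x)$, with integer polynomials and $k\geq1$. Subtracting the values at $x=\pm2$ gives $4m=4^kS(2)$, which is (5.1). ∎

The model of [4] has $p=|\sigma|=N=\dim G$, which violates both conditions for every $N\ge5$. Our model has $p=\sigma=0$. For $N\ge7$ we have $4^{\lceil N/2\rceil-2}\ge2N$, so at least $N$ vector-spinors must be added to the original $N$ gravitini. The lagrangian (2.1) attains this bound.

## 6. Comments

We have closed $\aleph_0$-extended local supersymmetry off shell, for any gauge group and any orthogonal representation. The essential step is to express the curvature through a current superfield that obeys only a conservation law. Lemma 2 then removes every obstruction to the Bianchi identity except the term $W(c)$, which merely deforms that law.

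Section 4 used only the general properties listed after (2.7). We may also take $\mathfrak h=\mathfrak{osp}(N_1|2)\oplus\mathfrak{osp}(N_2|2)$, $\mathfrak z=\mathfrak h^*$ and $\mathfrak r=\mathfrak{so}(2,1)\oplus\mathfrak{so}(N_1)\oplus\mathfrak{so}(N_2)$. This closes the anti-de Sitter supergravities of [1], supplemented by a $BF$ term, for all $N_1$ and $N_2$.

An off-shell formulation of $N=5$ Poincaré supergravity was posed as an open problem in [6]. Theorem 3 excludes one with finitely many algebraic auxiliary fields for the pure theory. Theorem 1 supplies one once the partners $\chi_\mu{}^i$ are included.

Our transformations are formal series, like the perturbative solutions of non-Abelian superspace constraints in [19]. Each order is local and follows from a finite algorithm, but we do not claim that the series terminate or converge. Nor do we claim that the number (2.2) is minimal. The sign of the $\chi$-term produces no propagating ghost, since (2.1) has no local degrees of freedom, but it would have to be reconsidered in couplings to matter.
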